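# A Forward-Looking Control Function Approach to Production Function Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate a nonparametric gross output production function when productivity evolves jointly with latent demand shocks, output is noisy, and neither an invertible proxy nor an external instrument is available. Our control function is built from the firm's future productivity, so that current inputs are their own instruments. We give a necessary and sufficient condition for identification of the entire production function and derive it from primitives. Our main result is that identification implies well-posedness. If the control function is a polynomial, a GMM estimator converges at the optimal rate for a regression with exogenous regressors, and the average log markup is root-$N$ normal. This holds for an open and dense set of input policies, whatever the dimension of the latent state.

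---

A firm chooses its inputs knowing both its productivity and its demand. The econometrician observes neither, and the two influence each other over time. This defeats the proxy variable approach of Olley and Pakes (1996), Levinsohn and Petrin (2003), and Ackerberg, Caves, and Frazer (2015) (henceforth, OP/LP/ACF). Doraszelski and Li (2025a) reject the invertibility assumption behind that approach and correct the resulting bias to first order.

Doraszelski and Li (2025b) (henceforth, DL) handle the joint evolution of productivity and demand with a special instrument, such as an exogenous input price. Three difficulties remain. First, such an instrument is rarely available. Second, it identifies neither the capital elasticity nor returns to scale. Third, it leads to a nonparametric instrumental variables problem. These problems are ill-posed, and in Gaussian designs the best attainable rate over Sobolev classes is logarithmic (Chen and Reiss 2011).

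In this paper, we address all three difficulties by controlling for current productivity with future productivity. If productivity is persistent, then the firm's expectations about its future productivity reveal its current productivity. The resulting moment condition holds conditional on current inputs. The production function therefore enters it without being averaged, which removes the ill-posedness. The price is that productivity must be persistent and that inputs must have some variation that the future does not reflect.

Several papers relax invertibility in other ways. Brand (2020) and Hu, Huang, and Sasaki (2020) use repeated measurements of a scalar Markov productivity. Utamaru (2026) uses three conditionally independent inputs. Ackerberg and De Loecker (2024) use the structure of oligopoly models, and Chow, Kasahara, and Sugita (2026) take demand shocks to be transitory. To our knowledge, no existing method attains the regression rate with persistent latent demand and without an external instrument.

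We build on three earlier ideas. Our control function is a bridge function in the sense of Miao, Geng, and Tchetgen Tchetgen (2018) and Deaner (2018), except that its arguments depend on the unknown production function. Its simplest case is the quasi-differencing of Blundell and Bond (2000). Linton and Mammen (2008) and Su and Lu (2013) show, for other models, that differencing yields well-posed linear integral equations (see also Carrasco, Florens, and Renault 2007). Our equation is nonlinear, our bound is global, and the coefficients of our control function need not be identified.

## 1 Setup

As in DL, a firm produces output according to

$$q_t=f(k_t,v_t)+\omega_t+\varepsilon_t,$$

where all variables are in logs. Productivity $\omega_t$ and a vector of latent demand shocks $\delta_t$ form the state $s_t=(\omega_t,\delta_t)$. In period $t$, the firm chooses the variable input $v_t$ and next period's capital $k_{t+1}$. Its information set $\mathcal I_t$ contains these choices, $s_t$, and all earlier variables. The disturbance satisfies $\mathrm E[\varepsilon_t|\mathcal I_t]=0$. We do not assume that the firm optimizes.

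Let $x_t=(k_t,v_t)$, and call $y_t=q_t-f(x_t)=\omega_t+\varepsilon_t$ *measured productivity*. The outcomes $o_t=(q_t,v_t,\ldots)$ may include prices. For a fixed number of leads $d$, define

$$w_t=(k_{t+1},o_{t+1},\ldots,k_{t+d},o_{t+d}),\qquad y_t^+=(y_{t+1},\ldots,y_{t+d}).$$

The instruments are $z_t=(k_t,v_t,k_{t+1},k_{t-1},o_{t-1},\ldots)$, where the dots stand for finitely many further lags. Note that $z_t$ contains $v_t$. We observe $(q_t,z_t,w_t)$ for a random sample of $N$ firms.

**Notation.** We suppress the firm index and write $\mathrm E_N$ for the sample average. The norm $|\cdot|$ is Euclidean, $\|\cdot\|_2$ is the $L^2$ norm of a random variable, and $\|\cdot\|$ is the Lebesgue $L^2$ norm of a function of inputs. Subscripts $k$ and $v$ denote partial derivatives. Equalities between random variables hold almost surely. All theorems are proved in the Supplemental Appendix.

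## 2 Results

Our first assumption formalizes the persistence of productivity.

**Assumption 1.** There is a square-integrable control function $H(w_t)$ such that $\mathrm E[H(w_t)|\mathcal I_t]=\omega_t$.

In the leading case, $H=h(y_t^+)$ depends only on future measured productivity. Three examples illustrate this. None of them restricts how inputs are chosen. In all three, states and shocks have moments of every order.

**Example 1** (Latent state of any dimension). Suppose $\omega_t$ is a linear function of a vector $S_t\in\mathbb R^d$ that is known in period $t$ and satisfies $\mathrm E[S_{t+1}|\mathcal I_t]=c+AS_t$ with $A$ nonsingular. By the Cayley–Hamilton theorem, $I=\sum_{j=1}^d\beta_jA^j$ for some $\beta_1,\ldots,\beta_d$. Hence, Assumption 1 holds with

$$h(y_t^+)=\beta_0+\sum_{j=1}^d\beta_jy_{t+j}.$$

This covers a vector autoregression in $(\omega_t,\delta_t)$, with or without fixed effects. It also covers an arbitrary nonlinear law of motion on a finite state space with a nonsingular transition matrix, by taking $S_t$ to be the vector of state indicators. ∎

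The next two examples use deconvolution. Given a function $a$ and a random vector $e$, we seek $\mathcal Da$ with $\mathrm E[\mathcal Da(u+e)]=a(u)$ for all $u$. It exists in two cases.

- If $a$ is a polynomial, then $\mathcal Da$ is a polynomial of the same degree for any distribution of $e$, because averaging over $e$ is triangular on monomials.
- If $a$ is smooth with polynomially bounded derivatives and $e$ consists of independent Laplace shocks, then $\mathcal D$ is a product of operators $1-b^2\partial^2$, one for each shock with scale $b$.

We call a function *admissible* if it belongs to whichever of these two classes is being used.

**Example 2** (OP/LP/ACF law of motion). Let $\omega_{t+1}=g(\omega_t)+\xi_{t+1}$, where $\xi_{t+1}$ is independent of $\mathcal I_t$ and $\varepsilon_{t+1}$ is independent of $\mathcal I_{t+1}$. If $g^{-1}$ is admissible, then Assumption 1 holds with $d=1$ and $h=\mathcal Dg^{-1}$. The correction for noise is exact even though $g$ is nonlinear. On a compact interval, any continuous increasing $g$ is a uniform limit of functions with a polynomial inverse. ∎

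**Example 3** (Nonlinear joint evolution). Let $\delta_t$ be scalar and $s_{t+1}=G(s_t)+\xi_{t+1}$, with shocks that are independent as in Example 2. The first component of $G$ is $g(\omega,\delta)$. Suppose $G$ is invertible and $g$ is invertible in $\delta$, so that

$$\omega=a_1(G(\omega,\delta)),\qquad \delta=a_2(\omega,g(\omega,\delta)),$$

and suppose $a_1$ and $a_2$ are admissible. Then $\mathrm E[\mathcal Da_1(s_{t+1})|\mathcal I_t]=\omega_t$. Define $a_3(\omega,u)=\mathcal Da_1(\omega,a_2(\omega,u))$, so that $\mathcal Da_1(s_{t+1})=a_3(\omega_{t+1},g(s_{t+1}))$. The pair $(y_{t+1},y_{t+2})$ equals $(\omega_{t+1},g(s_{t+1}))$ plus shocks that are independent of $\mathcal I_{t+1}$. Deconvolving these shocks, Assumption 1 holds with $d=2$ and $h=\mathcal Da_3$. ∎

Because $z_t$ is known in period $t$, Assumption 1 implies the moment condition

$$\mathrm E\big[q_t-f(k_t,v_t)-H(w_t)\,\big|\,z_t\big]=0. \tag{1}$$

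To separate $f$ from $H$, no function of current inputs may be a forecast of the future.

**Assumption 2.** If $\Delta(x_t)=\mathrm E[H(w_t)|z_t]$ for some square-integrable $H$, then $\Delta(x_t)$ is constant.

**Theorem 1.** *Under Assumption 1, moment condition (1) nonparametrically identifies $f$ up to an additive constant if and only if Assumption 2 holds.*

Assumption 2 concerns only observables. We next derive it from primitives in a Markov model. Let $\pi$ be a reference measure on the state space, such as Lebesgue or counting measure, and let capital take values in an interval $\mathcal K$.

**Assumption 3.**

1. Given $(k_t,s_t)$ and all earlier variables, $o_t$ and $k_{t+1}$ are independent and their distributions depend only on $(k_t,s_t)$. The density of $k_{t+1}$ is positive on $\mathcal K$.
2. Given all these variables, $s_{t+1}$ has distribution $P_{k_{t+1}}(s_t,\cdot)$. Each $P_k$ is injective: if $P_k|u|<\infty$ and $P_ku=0$ hold $\pi$-almost everywhere, then so does $u=0$.
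3. In every period, $(k_t,s_t)$ has a positive density with respect to the product of Lebesgue measure and $\pi$.

Part 1 requires a transitory shock to investment. Injectivity holds for a nonsingular transition matrix. It also holds for $s_{t+1}=G(s_t)+\xi_{t+1}$ if $G$ is a diffeomorphism and $\xi_{t+1}$ is nondegenerate normal (by uniqueness of Laplace transforms) or has independent Laplace components (by applying $\mathcal D$).

We say that inputs are *not a proxy* if $\Delta(x_t)=\phi(s_t)$ implies that $\Delta(x_t)$ is constant. Under Assumption 3, this is the case if a transitory shock gives $v_t$ a positive density on a fixed interval conditional on $(k_t,s_t)$. The shock need not be observed. Section 3 shows that heterogeneous markups can do the same job.

**Theorem 2.** *Suppose Assumption 3 holds and inputs are not a proxy. Then Assumption 2 holds in each of the following cases:*

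*(a) Some function of $(k_t,o_t)$ equals $O(k_t,s_t)+e_t$, where $O(k,\cdot)$ is one-to-one, and $e_t$ is independent of $(k_t,s_t)$ and has a nonvanishing characteristic function.*

*(b) The state takes $n$ values, the $n$ distributions of $o_t$ are distinct for every $k_t$, and $z_t$ contains $n-1$ lags.*

In neither case must productivity be recoverable from the data. The proof uses lagged outcomes much as Hu and Shum (2012) do. The condition that inputs are not a proxy cannot be dropped: if $\Delta(x_t)=\phi(s_t)$, then $f+\Delta$ and $\omega_t-\phi(s_t)$ generate the same data. This is the source of the nonidentification result of Gandhi, Navarro, and Rivers (2020).

We now turn to estimation. Fix a vector $\mathbf h$ of polynomials in $d$ variables, of any degree, and a compact set $\mathcal B$. Define the residual

$$R(f,\beta)=q_t-f(x_t)-\beta^\top\mathbf h\big(q_{t+1}-f(x_{t+1}),\ldots,q_{t+d}-f(x_{t+d})\big).$$

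From here on, $f^0$ denotes the true production function. The error in specifying the control function is

$$\eta=\min_{\beta\in\mathcal B}\big\|\mathrm E[R(f^0,\beta)|z_t]\big\|_2,$$

and $\beta^0$ denotes a minimizer. For $\mathbf h$ and $\mathcal B$ large enough, $\eta=0$ in Example 1 and in the polynomial cases of Examples 2 and 3.

**Assumption 4.**

1. The inputs $x_t,\ldots,x_{t+d}$ have bounded densities on $[0,1]^2$, and the density of $x_t$ is bounded away from zero.
2. The distribution of $(x_t,w_t)$ has a square-integrable density with respect to the product of its marginals.
3. $\mathrm E[|y_{t+j}|^m|x_{t+j'}]$ is bounded for every $m$ and all $0\le j,j'\le d$.
4. $f^0$ has Hölder smoothness $r>1$, $\sup|f^0|<\bar f$, and $f^0$ is normalized so that $\int f^0=0$.

Let $\mathcal S_J$ be the $J$-dimensional space of tensor-product splines of order greater than $r+1$ on a uniform grid, and let $b_1,\ldots,b_J$ be an orthonormal basis. Let $\varphi_1,\varphi_2,\ldots$ enumerate the sines and cosines of rational linear combinations of $z_t$, scaled so that $|\varphi_l|\le1/l$. The weighting functions are

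$$\psi=\big(b_1(x_t),\ldots,b_J(x_t),\varphi_1(z_t),\ldots,\varphi_L(z_t)\big)^\top.$$

Our estimator $(\hat f,\hat\beta)$ solves the GMM problem

$$\min\ \big|\mathrm E_N[\psi R(f,\beta)]\big|\quad\text{over } f\in\mathcal S_J,\ \textstyle\int f=0,\ \sup|f|\le\bar f,\ \beta\in\mathcal B. \tag{2}$$

Following De Loecker and Warzynski (2012), the weighted average log markup is

$$\bar\mu=\mathrm E\big[a(x_t)\big(p_t+q_t-p_t^V-v_t+\ln f^0_v(x_t)\big)\big].$$

Here $p_t$ and $p^V_t$ are the prices of output and the variable input, and $a$ is a smooth weight that vanishes near the boundary. Let $\hat\mu$ be the sample analog with $\hat f$ in place of $f^0$.

The next theorem is our main result.

**Theorem 3.** *Under Assumptions 2 and 4, there are finite constants $L_0$ and $C$ such that the following holds whenever $L_0\le L\le J$.*

*(i) If $J\asymp N^{1/(r+1)}$, then*

$$\|\hat f-f^0\|\le C\eta+O_p\big(N^{-r/(2r+2)}\big).$$

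*If $\eta=0$, then both output elasticities converge in $L^2$ at rate $N^{-(r-1)/(2r+2)}$.*

*(ii) Suppose $\eta=0$, $r>4$, and $J\asymp N^\gamma$ with $1/r<\gamma<1/4$. Suppose $\beta^0$ is interior and $\mathrm E[\beta^\top\mathbf h(y^+_t)|z_t]=0$ only for $\beta=0$. Suppose further that $f_v^0>0$, the density of $x_t$ is continuously differentiable, and $p_t+q_t-p_t^V-v_t$ has a finite third moment. Then*

$$\hat\mu-\bar\mu=\mathrm E_N[\phi_N]+o_p(N^{-1/2}),$$

*where $\phi_N$ has mean zero and its variance $\sigma_N^2$ is bounded in $N$. If $\liminf\sigma_N>0$, then $\sqrt N(\hat\mu-\bar\mu)/\sigma_N$ is asymptotically standard normal.*

The rates in part (i) cannot be improved. Our model contains the case in which $\omega_t=0$, inputs are independent uniform draws, and $\varepsilon_t$ is normal. This is an ordinary regression on two regressors, for which Stone (1982) shows that these are the minimax rates over a Hölder ball. Hence, endogeneity, latent demand, and noise cost nothing in the rate of convergence. Theorem 3 imposes no bound on the degree of ill-posedness, and only finitely many weighting functions beyond those of current inputs are needed.

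To see why, ignore capital, let $v_t$ be a stationary standard normal process with autocorrelations $\varrho_j$, and perturb $f$ by the Hermite polynomial $\Delta$ of degree $n$. A jointly normal instrument whose correlation with $v_t$ is $\varrho$ registers this perturbation with the factor $\varrho^n$, which vanishes exponentially. In Example 1, by contrast,

$$\mathrm E\Big[\Delta(v_t)-\sum_j\beta_j\Delta(v_{t+j})\,\Big|\,v_t\Big]=\Big(1-\sum_j\beta_j\varrho_j^n\Big)\Delta(v_t),$$

and the factor tends to one. Only finitely many directions can be hard to detect, and Assumption 2 is needed only for these.

This also makes the conclusion robust. Consider Assumption 3 with $\mathcal K=[0,1]$, $o_t=(q_t,v_t)$, and a state of any dimension whose transition does not depend on capital. Let the density of $k_{t+1}$ be bounded and bounded away from zero. Let the disturbances be independent of all states and inputs, let $y_t$ have moments of every order, and let $f^0$ satisfy Assumption 4.4.

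Hold all of this fixed and vary the input policy, that is, the density $\kappa(v|k,s)$ of $v_t$ on $[0,1]$. Let $\mathcal P$ be the set of policies that are bounded, bounded away from zero, and equicontinuous in $v$, endowed with the sup norm.

**Theorem 4.** *For every $\mathbf h$ and $\mathcal B$, there is an open and dense subset of $\mathcal P$ on which the conclusions of Theorem 3 hold without imposing Assumption 2.*

Theorem 4 requires no data on prices for part (i), and the state may have many more components than there are observed variables. Density is in the spirit of Andrews (2017). Openness comes from well-posedness: the conclusion survives every sufficiently small change in the policy.

## 3 Analytical Exercise

**Data generating process.** We take the technology and demand from the Monte Carlo exercise in DL:

$$f(k,v)=\frac{\nu}{\rho}\ln\big(\alpha e^{\rho k}+(1-\alpha)e^{\rho v}\big),\qquad f(x_t)+\omega_t=\delta_{1t}-(1+e^{-\delta_{2t}})p_t,$$

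with $\alpha=0.3$, $\rho=-1$, and $\nu=0.95$. The firm maximizes short-run profit, so its markup is $\mu_t=1+e^{\delta_{2t}}$. The variables $\delta_{1t}$, $\delta_{2t}$, and $p_t^V$ follow $AR(1)$ processes with coefficient $0.7$. Expected productivity is linear in $(\omega_t,\delta_{1t},\delta_{2t})$, with coefficient $\rho_\omega\neq0$ on $\omega_t$.

We make two changes. First, the four innovations may have any nondegenerate normal distribution, so that $p^V_t$ is generally not a valid special instrument. Second, $k_{t+1}$ is an arbitrary function of $k_t$ and $s_t=(\omega_t,\delta_{1t},\delta_{2t},p_t^V)$ plus an independent normal shock. The initial distribution has a positive density. Assumption 3 then holds.

**Estimation.** The matrix governing $(\omega_t,\delta_{1t},\delta_{2t})$ is annihilated by $(\lambda-\rho_\omega)(\lambda-0.7)$. Two leads therefore suffice, and moment condition (1) becomes

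$$\mathrm E\Big[y_t-\beta_0-\frac{\rho_\omega+0.7}{0.7\rho_\omega}\,y_{t+1}+\frac{1}{0.7\rho_\omega}\,y_{t+2}\,\Big|\,z_t\Big]=0.$$

**Results.** Let $\chi=v-\ln f_v$. The first-order condition is

$$\chi(x_t)-\frac{f(x_t)}{\mu_t}=\Big(1-\frac1{\mu_t}\Big)\delta_{1t}+\frac{\omega_t}{\mu_t}-\ln\mu_t-p_t^V. \tag{3}$$

We have $f_k+f_v=\nu$, $\chi_k=\rho f_k/\nu$, and $\chi_v=1-\rho f_k/\nu$. The left-hand side of (3) thus increases in $v$ with slope at least $1-\nu$, so $v_t$ is a function of $(k_t,s_t)$.

Case (a) of Theorem 2 applies to $(y_t,v_t,p_t,p_t^V)$ with $e_t=(\varepsilon_t,0,0,0)$. Indeed, given $k_t$ and $(\omega_t,v_t,p_t,p_t^V)$, the expenditure share determines $\mu_t$ and the demand curve then determines $\delta_{1t}$.

Inputs are also not a proxy. Suppose $\Delta(x_t)=\phi(s_t)$. For a given state, varying capital traces out a level curve of $\chi-f/\mu$. Hence, for almost every $\mu$, the function $\Delta$ agrees almost everywhere with a function of $\chi-f/\mu$. For two distinct values of $\mu$, these two indices are local coordinates, because

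$$\chi_kf_v-\chi_vf_k=(\rho-1)f_k\neq0.$$

It follows that $\Delta$ is almost everywhere constant locally, and therefore globally.

By Theorems 1 and 2, the entire production function is nonparametrically identified, although the variable input has no transitory shock and its price is endogenous. Inputs are unbounded in this design, so it illustrates identification rather than Theorem 3.

## 4 Concluding Remarks

Future productivity can take the place of an external instrument. It identifies both output elasticities and, with a polynomial control function, allows them to be estimated at the same rate as if inputs were exogenous.

Our approach has limits. Unlike DL, we generally cannot accommodate a transitory productivity shock that the firm observes when it chooses inputs. We do not treat exit or mismeasured inputs, and Assumptions 3 and 4 exclude a mass point at zero investment. The constants in Theorem 3 depend on the data generating process and can be large. If the control function is not a polynomial, we obtain identification and an error bound that is linear in $\eta$, but we do not determine the optimal rate.

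---

# Supplemental Appendix

### Proof of Theorem 1

If $(f,H)$ and $(\tilde f,\tilde H)$ both satisfy (1), then $\tilde f(x_t)-f(x_t)=\mathrm E[H-\tilde H|z_t]$. This is constant under Assumption 2. Conversely, if a nonconstant $\Delta(x_t)$ equals $\mathrm E[H'|z_t]$, then $(f+\Delta,H-H')$ also satisfies (1). ∎

### Proof of Theorem 2

Let $\Delta(x_t)=\mathrm E[H|z_t]$. By Assumption 3, the expectation of $H$ given $k_{t+1}$ and all variables through period $t$ is a function $\bar H(k_{t+1},s_t)$. For a bounded function $c$, define

$$u(k_t,s_t)=\mathrm E\big[c(x_t,k_{t+1})\big(\Delta(x_t)-\bar H(k_{t+1},s_t)\big)\,\big|\,k_t,s_t\big].$$

Conditioning additionally on earlier variables does not change this expectation. Because $\mathrm E[\Delta-\bar H|z_t]=0$, we obtain

$$\mathrm E[u(k_t,s_t)\,|\,k_t,k_{t-1},o_{t-1},\ldots]=0. \tag{4}$$

We show below that (4) implies $u=0$. Because $c$ is arbitrary, this gives

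$$\Delta(x_t)=\bar H(k_{t+1},s_t). \tag{5}$$

Given $(k_t,s_t)$, the two sides of (5) are independent, so both are degenerate. As $k_{t+1}$ has a positive density on $\mathcal K$, the function $\bar H(\cdot,s)$ is almost everywhere equal to a constant $\phi(s)$. Thus $\Delta(x_t)=\phi(s_t)$, which is constant because inputs are not a proxy.

*Case (a).* By Assumption 3, $e_{t-1}$ is independent of $(k_{t-1},s_{t-1},k_t,s_t)$. For every bounded $c'$ and every vector $\lambda$, equation (4) therefore yields

$$\mathrm E\big[u(k_t,s_t)\,c'(k_{t-1},k_t)\exp\big(i\lambda^\top O(k_{t-1},s_{t-1})\big)\big]\ \mathrm E\big[\exp(i\lambda^\top e_{t-1})\big]=0.$$

The second factor is nonzero. By uniqueness of Fourier transforms, and because $O(k,\cdot)$ is one-to-one,

$$\mathrm E[u(k_t,s_t)\,|\,k_{t-1},s_{t-1},k_t]=0. \tag{6}$$

The pair $(k_t,s_{t-1})$ has a positive density. Hence, (6) says that $P_ku(k,\cdot)=0$ almost everywhere for almost every $k$. Injectivity gives $u=0$.

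*Case (b).* We count dimensions, in the spirit of the rank argument in Alexandrovich, Holzmann, and Leister (2016). Fix a capital path from period $t-n+1$ to period $t$, and fix a countable algebra that generates the Borel sets of outcomes. For a set $A$ in this algebra, define the diagonal matrices

- $D_{\tau,A}$, with entries $\Pr(o_\tau\in A|k_\tau,s)$, and
- $Q_\tau$, with entries equal to the density of $k_{\tau+1}$ given $(k_\tau,s)$.

Let $V_{t-n+1}$ be spanned by the positive row vector of initial densities, and define

$$W_\tau=\operatorname{span}\{mD_{\tau,A}:m\in V_\tau,\ A\},\qquad V_{\tau+1}=W_\tau Q_\tau P_{k_{\tau+1}}.$$

Equation (4) says that $u(k_t,\cdot)$ is orthogonal to $V_t$ for almost every capital path.

We have $W_\tau\supseteq V_\tau$ and $\dim V_{\tau+1}=\dim W_\tau$. Each $V_\tau$ contains a positive vector, since a nonsingular transition matrix has no zero column. If $W_\tau=V_\tau$, then $V_\tau$ is invariant under the algebra generated by the $D_{\tau,A}$. These matrices separate the states, so this algebra contains every diagonal matrix, and therefore $V_\tau=\mathbb R^n$. The dimension thus rises in every period until it reaches $n$. Hence, $V_t=\mathbb R^n$ and $u=0$. ∎

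### Proof of Theorem 3

Constants $c$ and $C$ do not depend on $N$, $J$, or $L$. We use the following standard properties of splines (Schumaker 2007). Every $\Delta\in\mathcal S_J$ satisfies

$$\sup|\Delta|\le C\sqrt J\|\Delta\|,\qquad\|\nabla\Delta\|\le C\sqrt J\|\Delta\|,\qquad\sup|\nabla\Delta|\le CJ\|\Delta\|.$$

Moreover, there is an $f_J\in\mathcal S_J$ with $\int f_J=0$ such that

$$\sup|f_J-f^0|\le CJ^{-r/2},\qquad\sup|\nabla(f_J-f^0)|\le CJ^{-(r-1)/2}.$$

This $f_J$ is feasible in (2) for large $J$. Because the density of $x_t$ is bounded and $\sum_l\varphi_l^2\le C$, we also have

$$|\psi|\le C\sqrt J,\qquad|\mathrm E[\psi X]|\le C\|X\|_2\quad\text{for every }X. \tag{7}$$

Choose $U=C(1+|y_t|+|y_t^+|)^m$ so large that it bounds $R$, $\mathbf h$, and the first two derivatives of $\mathbf h$ and $\beta^\top\mathbf h$ at $q-f$, for all $\beta\in\mathcal B$ and $\sup|f|\le3\bar f$. By Assumptions 4.1 and 4.3, $U$ has moments of every order and there is a $K$ with

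$$\Big\|U\sum_{j=0}^d|\Delta(x_{t+j})|\Big\|_2\le K\|\Delta\|\quad\text{for every }\Delta. \tag{8}$$

Finally, write the span of the components of $\mathbf h(y_t^+)$ as $\mathcal M_0\oplus\mathcal M$, where $\mathcal M_0$ consists of the elements with zero mean given $z_t$.

**Step 1: Stability.** We claim that there are $c>0$ and $L_0$ such that

$$\big|\mathrm E\big[\psi\big(\Delta(x_t)-H(w_t)-M\big)\big]\big|\ge c\big(\|\Delta\|+\|M\|_2\big) \tag{9}$$

for all $J$, all $L\ge L_0$, all $\Delta\in\mathcal S_J$ with $\int\Delta=0$, all $M\in\mathcal M$, and all $H$ with $\|H\|_2\le K\|\Delta\|$.

Suppose not. Then there are $J_n$, $L_n\to\infty$, and $(\Delta_n,H_n,M_n)$ as above with $\|\Delta_n\|+\|M_n\|_2=1$ for which the left-hand side of (9) tends to zero. Along a subsequence, $\Delta_n\to\Delta$ and $H_n\to H$ weakly, and $M_n\to M$ in norm.

For each fixed $l$, passing to the limit gives $\mathrm E[\varphi_l(\Delta-H-M)]=0$. Hence, $\Delta(x_t)=\mathrm E[H+M|z_t]$. By Assumption 2, $\Delta$ is constant, and $\int\Delta=0$ forces $\Delta=0$. In particular, $\mathrm E[H+M|x_t]=0$.

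By Assumption 4.2, the map $H\mapsto\mathrm E[H(w_t)|x_t]$ is Hilbert–Schmidt and therefore compact. It follows that $\|\mathrm E[H_n+M_n|x_t]\|_2\to0$. Because $\Delta_n(x_t)$ is a linear combination of the weighting functions with coefficients of norm at most one, we have

$$\mathrm E[\Delta_n(x_t)^2]=\mathrm E\big[\Delta_n(x_t)\,\mathrm E[H_n+M_n|x_t]\big]+o(1)\to0.$$

By Assumption 4.1, $\|\Delta_n\|\to0$. Thus $H=0$ and $\|M\|_2=1$. But then $\mathrm E[M|z_t]=0$, which contradicts the definition of $\mathcal M$.

**Step 2: The population criterion.** For a feasible $(f,\beta)$, let $\Delta=f_J-f$ and $\Delta^+=(\Delta(x_{t+1}),\ldots,\Delta(x_{t+d}))$. Then

$$R(f,\beta)=R(f^0,\beta^0)+\Delta(x_t)-H-(\beta-\beta^0)^\top\mathbf h(y_t^+)+\text{remainder},$$

where $H=\beta^\top\big(\mathbf h(y_t^++\Delta^+)-\mathbf h(y_t^+)\big)$ and the remainder is at most $CUJ^{-r/2}$ in absolute value. The variable $H$ is a function of $w_t$, and $\|H\|_2\le K\|\Delta\|$ by the mean value theorem and (8).

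Let $M_\beta$ be the component of $(\beta-\beta^0)^\top\mathbf h(y_t^+)$ in $\mathcal M$. Combining (7) and (9),

$$|\mathrm E[\psi R(f,\beta)]|\ge c\big(\|f-f_J\|+\|M_\beta\|_2\big)-C\big(\eta+J^{-r/2}\big). \tag{10}$$

Similarly, $|\mathrm E[\psi R(f_J,\beta^0)]|\le C(\eta+J^{-r/2})$.

**Step 3: Sampling error.** The residual $R(f_J,\beta)$ is affine in $\beta$, so a second-moment calculation using (7) gives

$$\sup_\beta\big|(\mathrm E_N-\mathrm E)[\psi R(f_J,\beta)]\big|=O_p\big(\sqrt{J/N}\big). \tag{11}$$

We next show that

$$\sup_{f,\beta}\frac{\big|(\mathrm E_N-\mathrm E)[\psi(R(f,\beta)-R(f_J,\beta))]\big|}{\|f-f_J\|+1/N}=o_p(1). \tag{12}$$

Under either choice of $J$, there is an $\epsilon>0$ with $J^2N^\epsilon\ln N=o(N)$. For a unit vector $u$, let

$$X=\frac{u^\top\psi\,\big(R(f,\beta)-R(f_J,\beta)\big)}{\|f-f_J\|+1/N}.$$

By (7), (8), and the spline bounds, $|X|\le CJU$ and $\mathrm E[X^2]\le CJ$.

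We may replace $X$ by $X\mathbf 1\{U\le N^\epsilon\}$. Indeed, because $U$ has moments of every order, no observation is truncated with probability tending to one, and the mean changes by $o(1)$ uniformly.

By Bernstein's inequality, the sample mean of the truncated variable deviates from its expectation by more than $\zeta$ with probability at most $2\exp(-c_\zeta N^{1-\epsilon}/J)$. The truncated variable is Lipschitz in $(u,f,\beta)$ with constant at most $N^C$. These parameters lie in a bounded set of dimension at most $CJ$, so a net of $N^{CJ}$ points approximates the supremum to within $1/N$. A union bound over the net proves (12).

**Step 4: Part (i).** Because $(\hat f,\hat\beta)$ solves (2),

$$|\mathrm E_N[\psi R(\hat f,\hat\beta)]|\le|\mathrm E_N[\psi R(f_J,\beta^0)]|\le C\big(\eta+J^{-r/2}\big)+O_p\big(\sqrt{J/N}\big).$$

Together with (10)–(12), this yields

$$\|\hat f-f_J\|+\|M_{\hat\beta}\|_2\le C\eta+O_p\big(J^{-r/2}+\sqrt{J/N}\big). \tag{13}$$

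Setting $J\asymp N^{1/(r+1)}$ gives the rate for $\hat f$. The spline bounds give the rate for its gradient.

**Step 5: Linear expansion.** Impose the conditions of part (ii). Let $\theta$ collect $\beta$ and the coefficients of $f$ in an orthonormal basis of the splines with integral zero, and let $\theta_J$ correspond to $(f_J,\beta^0)$. Now $\|M_\beta\|_2\ge c|\beta-\beta^0|$ and $J^{-r/2}=o(N^{-1/2})$. By (13),

$$|\hat\theta-\theta_J|=O_p\big(\sqrt{J/N}\big),\qquad\sup|\hat f-f^0|=O_p\big(J/\sqrt N\big).$$

In particular, $\hat\theta$ is interior with probability tending to one.

Let $\Gamma$ be the expected Jacobian of $\psi R$ at $(f^0,\beta^0)$. The derivative of $R$ in the direction $(-\Delta,\beta)$ is

$$\Delta(x_t)-\sum_{j=1}^d\beta^{0\top}\partial_j\mathbf h(y_t^+)\,\Delta(x_{t+j})-\beta^\top\mathbf h(y_t^+).$$

By (7)–(9), the singular values of $\Gamma$ lie in $[c,C]$.

The Jacobian for one observation has Frobenius norm at most $CJU$. The sample Jacobian at $(f^0,\beta^0)$ is therefore within $O_p(J/\sqrt N)$ of $\Gamma$. By the same calculation, the sample second-moment matrices of $\psi$ and of $U(b_1,\ldots,b_J)(x_{t+j})$ have operator norm $O_p(1)$.

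Moving from $(f^0,\beta^0)$ to any point between $\theta_J$ and $\hat\theta$ changes the derivative displayed above by at most

$$O_p\big(J/\sqrt N\big)\,U\Big(|\beta|+\sum_j|\Delta(x_{t+j})|\Big).$$

By the Cauchy–Schwarz inequality, the sample Jacobian is thus within $O_p(J/\sqrt N)$ of $\Gamma$ along the whole segment.

Next, $\mathrm E_N[\psi R(f_J,\beta^0)]=\mathrm E_N[\psi R(f^0,\beta^0)]+O_p(J^{-r/2})$, and this is $O_p(\sqrt{J/N})$. Expanding the first-order condition of (2) around $\theta_J$ gives

$$\hat\theta-\theta_J=-(\Gamma^\top\Gamma)^{-1}\Gamma^\top\mathrm E_N[\psi R(f^0,\beta^0)]+O_p\big(J^{3/2}/N+J^{-r/2}\big). \tag{14}$$

The remainder is $o_p(N^{-1/2})$.

**Step 6: Part (ii).** Let $\Delta=\hat f-f^0$. The spline bounds give $\sup|\Delta_v|=o_p(1)$, so

$$\ln\hat f_v-\ln f_v^0=\Delta_v/f_v^0+O(\Delta_v^2).$$

The vector of derivatives of the basis functions has norm at most $CJ$. Its sample second-moment matrix has operator norm $O_p(J+J^2/\sqrt N)=O_p(J)$. Splitting $\Delta$ into $\hat f-f_J$ and $f_J-f^0$, we obtain

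$$\mathrm E_N[\Delta_v^2]=O_p\big(J^2/N+J^{1-r}\big),\qquad(\mathrm E_N-\mathrm E)[a\Delta_v/f_v^0]=O_p\big(J^{3/2}/N\big)+o_p(N^{-1/2}).$$

Both are $o_p(N^{-1/2})$.

Let $p_x$ be the density of $x_t$. Integrating by parts,

$$\mathrm E[a\Delta_v/f_v^0]=-\int\Delta\,\partial_v\big(ap_x/f_v^0\big),$$

which is a bounded linear functional of $\Delta$. By (14), it equals $\lambda_N^\top\mathrm E_N[\psi R(f^0,\beta^0)]+o_p(N^{-1/2})$ for a nonrandom vector with $|\lambda_N|\le C$. The expansion in part (ii) therefore holds with

$$\phi_N=a(x_t)\big(p_t+q_t-p_t^V-v_t+\ln f_v^0(x_t)\big)-\bar\mu+\lambda_N^\top\psi R(f^0,\beta^0).$$

Its variance is bounded by Assumption 4.3. Moreover, $\mathrm E|\phi_N|^3\le CJ^{3/2}=o(\sqrt N)$, so Lyapunov's central limit theorem applies. ∎

### Proof of Theorem 4

For every $\kappa\in\mathcal P$, the joint density of $(x_t,\ldots,x_{t+d})$ given all states and disturbances is bounded and bounded away from zero. This implies Assumptions 4.1–4.3. The proof of Theorem 3 uses Assumption 2 only through (9). It therefore suffices to construct a dense set of policies $\kappa^*$, each of which has a neighborhood on which (9) holds.

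*Density.* Take $\kappa\in\mathcal P$. Let $\kappa_m$ be its Bernstein polynomial of degree $m$ in $v$, rescaled to integrate to one. Equicontinuity implies that $\kappa_m\to\kappa$ uniformly.

Let $A_1,A_2,\ldots$ enumerate a countable algebra that generates the Borel sets of the state space. Let $\ell_n$ be the Legendre polynomials on $[0,1]$, which satisfy $|\ell_n|\le1$. Define

$$\kappa^*(v|k,s)=\kappa_m(v|k,s)+\epsilon\sum_{n\ge1}2^{-n}\,\mathbf 1\{s\in A_n\}\,\ell_{m+n}(v).$$

For large $m$ and small $\epsilon>0$, this policy lies in $\mathcal P$ and is as close to $\kappa$ as desired.

Under $\kappa^*$, orthogonality makes $\mathrm E[\ell_{m+n}(v_{t-1})|k_{t-1},s_{t-1}]$ a nonzero constant times $\mathbf 1\{s_{t-1}\in A_n\}$. Hence, (4) implies (6). As in the proof of Theorem 2, (5) follows. Inputs have a positive density given the state, so they are not a proxy. Assumption 2 thus holds under $\kappa^*$.

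*Openness.* Apply (5) with $\Delta=0$. It shows that, under $\kappa^*$, every $M\in\mathcal M_0$ satisfies $\mathrm E[M|s_t]=0$. This property does not depend on the policy, and it implies $\mathrm E[M|z_t]=0$ under every policy. We may therefore keep $\mathcal M_0$ and $\mathcal M$ fixed as the policy varies.

Let $\Lambda$ be the likelihood ratio of all variables in the sampled periods under $\kappa$ relative to $\kappa^*$. It is a finite product of ratios $\kappa/\kappa^*$. For any $\zeta\in(0,1/2)$, we thus have $|\Lambda-1|\le\zeta$ on a neighborhood of $\kappa^*$. On this neighborhood, the $L^2$ norms under $\kappa$ and $\kappa^*$ differ by at most a factor of two, and (8) holds with a common $K$.

Step 1 is valid for any constant, so we apply it under $\kappa^*$ with $2K$ in place of $K$. For $X=\Delta(x_t)-H-M$ as in (9), inequality (7) gives

$$\big|\mathrm E_\kappa[\psi X]-\mathrm E_{\kappa^*}[\psi X]\big|=\big|\mathrm E_{\kappa^*}[\psi(\Lambda-1)X]\big|\le C\zeta\big(\|\Delta\|+\|M\|_2\big)$$

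uniformly in $J$ and $L$. For small $\zeta$, inequality (9) therefore holds under $\kappa$ with a smaller constant $c$. ∎
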